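\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\let\vphi\varphi
\let\p\partial
\let\eps\varepsilon
\newcommand{\fG}{\mathfrak G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\CC}{\mathbb C}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}

\title{\Large\bf On existence and uniqueness of the parameter in B\"acklund transformations generated by Liouville type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
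\maketitle

\begin{abstract}
Two Liouville type degenerations of an affine Toda system give two Miura maps, and hence a B\"acklund transformation. For every affine Dynkin diagram we prove that this transformation admits a parameter if and only if both deleted vertices are special, and that the parameter is then unique. In particular, the transformation between the Sawada--Kotera and Kaup--Kupershmidt equations is rigid. The parameter is inserted by one formula, valid for all flows, for twisted algebras and also for non-abelian Toda systems. Demskoi's three-component transformations are among its simplest cases.
\end{abstract}

\section{Introduction}

Much of the value of a B\"acklund transformation lies in its free parameter, which is needed for multisoliton solutions and superposition formulas. Demskoi \cite{Dem} proposed a way of finding such transformations without an ansatz. One takes an integrable hyperbolic system and switches off one or another term of its potential. This gives two systems of Liouville type \cite{ZhSok}. Their pseudoconstants, that is, functions of the $x$-derivatives of the fields annihilated by $\p_t$, define two Miura maps with a common source. The pair of maps is a B\"acklund transformation. The parameter has to be inserted afterwards, and this step succeeds in some examples and fails in others.

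Two classical cases show the difference. The degenerations of the sinh-Gordon equation $u_{xt}=ae^u+be^{-u}$ have the pseudoconstants $\vphi_x=u_{xx}-\frac12u_x^2$ and $\hat\vphi_x=-u_{xx}-\frac12u_x^2$. Eliminating $u$ gives the case $\lambda=0$ of the Wahlquist--Estabrook transformation \cite{WE} for the KdV equation,
\begin{equation}
\vphi_x+\hat\vphi_x=-\tfrac14(\vphi-\hat\vphi)^2+2\lambda .
\label{WE}
\end{equation}
Here $\lambda$ is supplied by the Galilean symmetry. For the Tzitzeica equation $u_{xt}=ae^u+be^{-2u}$ the pseudoconstants are $\vphi_x=u_{xx}-\frac12u_x^2$ and $\hat\vphi_x=u_{xx}+u_x^2$. They lead to the relation
\begin{equation}
\hat\vphi_x-\vphi_x=\tfrac16(2\vphi+\hat\vphi)^2
\label{FG}
\end{equation}
between the Kaup--Kupershmidt and Sawada--Kotera equations \cite{FG}. It is asserted in \cite{Dem}, without proof, that no parameter can be put into (\ref{FG}). The main result of that paper consists of three transformations with a parameter for three-component systems.

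Both equations above are affine Toda systems
\begin{equation}
\phi_{xt}=\sum_{k=0}^{\ell}c_k\,e^{\alpha_k(\phi)}h_k ,
\label{toda}
\end{equation}
where $\alpha_k$ and $h_k$ are the simple roots and coroots of an affine Lie algebra. Setting $c_i=0$ gives a Liouville type system, whose pseudoconstants satisfy the Drinfeld--Sokolov hierarchy $\cE_i$ of KdV type \cite{DS}. Thus every pair of vertices $i\neq j$ gives a B\"acklund transformation
\begin{equation}
\cE_i\ \stackrel{\mu_i}{\longleftarrow}\ \cE_{ij}\ \stackrel{\mu_j}{\longrightarrow}\ \cE_j .
\label{BT}
\end{equation}
The variables of $\cE_{ij}$ are the pseudoconstants for $c_i=c_j=0$.

Let $\delta=\sum a_k\alpha_k$ be the primitive imaginary root. We call a vertex $i$ \emph{special} if $a_i=1$ and $\delta-\alpha_i$ is a root. In the notation of \cite{Kac}, the diagram $A^{(2)}_{2\ell}$ has no special vertices. In all other diagrams they are the images of the vertex $0$ under diagram automorphisms. So two special vertices exist only in
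$$
A^{(1)}_\ell,\quad B^{(1)}_\ell,\quad C^{(1)}_\ell,\quad D^{(1)}_\ell,\quad E^{(1)}_6,\quad E^{(1)}_7,\quad A^{(2)}_{2\ell-1},\quad D^{(2)}_{\ell+1}.
$$
Our result is that \emph{transformation {\rm(\ref{BT})} admits a parameter if and only if both $i$ and $j$ are special, and the parameter is then unique}. The existence part (Theorem~1) holds for non-abelian Toda systems as well. The converse and the uniqueness (Theorem~2) are proved for the systems (\ref{toda}), in the class of polynomial deformations by lower order terms.

Many individual transformations with a parameter are known. They have been constructed for the Gelfand--Dickey hierarchies \cite{Adler,TW1,FGLZ}, for the $B^{(1)}_\ell$ hierarchy \cite{TW2}, and for several series of Toda systems with defects \cite{BB}. Insertion of a parameter by a point symmetry is studied in general in \cite{IK}, and for untwisted algebras Theorem~1 amounts to this device. Gardner deformations were related to Liouville type systems in \cite{Kis}. What we add is a uniform construction which needs no point symmetry and covers the twisted algebras, together with a proof that no other parameters exist. We know of no earlier result of the latter kind for general diagrams.

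Section~{\bf\ref{construction}} contains the construction. In section~{\bf\ref{examples}} we write it in scalar form for the twisted series, recover the transformations of \cite{Dem}, and extend one of them to any number of components. Section~{\bf\ref{rigidity}} proves the converse.

\section{Transformations with a parameter}\label{construction}

Let $\fG$ be an affine Lie algebra without its centre and derivation, with Chevalley generators $e_k,f_k,h_k$. The space $\fh$ spanned by the $h_k$ has dimension $\ell$. An integer combination of roots vanishes on $\fh$ only if it belongs to $\mathbb Z\delta$.

Fix a set $\Sigma$ of vertices. Grade $\fG$ by putting $\deg e_k=-\deg f_k=1$ for $k\in\Sigma$ and $0$ otherwise, and allow infinite series in negative degrees. Fix an element $\Lambda\in\fG_1$ such that
$$
\fG=\fz\oplus[\Lambda,\fG],\qquad \fz=\ker\ad\Lambda .
$$
Write $\Lambda=\sum_{k\in\Sigma}\Lambda_k$, where the roots occurring in $\Lambda_k$ contain $\alpha_k$. In the \emph{principal case} $\Sigma$ consists of all vertices and $\Lambda=\sum e_k$.

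For a nonempty $I\subset\Sigma$, let $\fl_I$ be the finite-dimensional subalgebra spanned by $\fh$ and the root vectors whose roots contain no $\alpha_k$ with $k\in I$. Put
$$
\fb_I=\fl_I\cap\fG_{\le0},\qquad \fn_I=\fl_I\cap\fG_{<0},\qquad \fp_I=\fl_I+\fG_{\ge0}.
$$
Since $[\fn_I,\Lambda_k]=0$ for $k\in I$, gauge transformations from $\exp\fn_I$ act on the operators
\begin{equation}
\cL=\p+\Lambda+Q,\qquad Q\in\fb_I,\qquad \p=\p_x .
\label{L}
\end{equation}
The non-abelian Toda system is
$$
[\p+\Lambda+G^{-1}G_x,\ \p_t+G^{-1}\bar\Lambda G]=0,\qquad G\in\exp\fG_0,
$$
with a constant $\bar\Lambda\in\fG_{-1}$. In the principal case it is (\ref{toda}). If the components of $\bar\Lambda$ at the vertices of $I$ are switched off, then $G^{-1}\bar\Lambda G\in\fn_I$. The dependence on $t$ is then a gauge transformation, so the gauge invariants of (\ref{L}) are pseudoconstants.

We use the following standard fact \cite{DS,GHM}. For $Q\in\fG_{\le0}$ there is $U\in\exp\fG_{<0}$, with differential polynomial coefficients, such that $U^{-1}\cL U\in\p+\fz$. It is unique up to a right factor from $\exp\fz_{<0}$. Hence for a homogeneous element $p$ of positive degree in the centre of $\fz$, the \emph{resolvent} $R=UpU^{-1}$ is well defined. It commutes with $\cL$ and is covariant under $\exp\fG_{<0}$. The hierarchy $\cE_I$ consists of the equations
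\begin{equation}
\cL_\tau=[\cL,R_{\ge0}+n],\qquad n\in\fn_I ,
\label{flow}
\end{equation}
one for each $p$. The gauge invariants evolve independently of the choice of $n$. The maps in (\ref{BT}) are induced by the inclusions of $\fb_{ij}$ into $\fb_i$ and $\fb_j$.

Now let $i,j\in\Sigma$ be distinct special vertices. We may take $i=0$ and realize $\fG$ as a loop algebra in $z$ over a simple Lie algebra $\fg$, so that $\fp_i=\fG\cap\fg[z]$. In the untwisted case the vertex $j$ corresponds to a fundamental coweight $\omega$ of $\fg$, and we put $\omega'=0$. In the two twisted series $\fG$ consists of the loops with $X(-z)=\sigma X(z)$, where $\sigma$ is the diagram involution of $\fg=A_{2\ell-1}$ or $D_{\ell+1}$. There $j$ corresponds to a pair of fundamental coweights $\omega$ and $\omega'=\sigma\omega$.

Let $E_\gamma$ be a root vector of $\fg$, or a Cartan element if $\gamma=0$. Since $a_i=a_j=1$, the term $z^dE_\gamma$ carries $\alpha_i$ with coefficient $d$ and $\alpha_j$ with coefficient $d+\gamma(\omega+\omega')$. Put
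$$
g=(1-\lambda/z)^{\omega}(1+\lambda/z)^{\omega'},\qquad \eta=(\omega-\omega')/z .
$$
Then $\eta\in\fG$ and $g\in\exp\fG_{<0}$. Conjugation by $g$ multiplies $E_\gamma$ by
$$
g_\gamma=(1-\lambda/z)^{\gamma(\omega)}(1+\lambda/z)^{\gamma(\omega')} .
$$
Let $\pi$ be the linear map which multiplies the components with $\gamma<0$ by $g_\gamma^{-1}$ and leaves the others unchanged. It preserves $\fG$, because $g_{\sigma\gamma}(z)=g_\gamma(-z)$ in the twisted case.

\head{Theorem 1.} {\it Let $i,j\in\Sigma$ be distinct special vertices, and let $\lambda\in\CC$. For $Q\in\fb_{ij}$ put
\begin{equation}
\cL_i=\p+\Lambda+Q+\lambda[\eta,\Lambda_i],\qquad
\cL_j=\p+\Lambda+Q-\lambda[\eta,\Lambda_j].
\label{pair}
\end{equation}
For every resolvent $R$ of $\cL_i$ there is $V\in\pi(\fp_{ij})$, unique modulo $\fn_{ij}$, with $R-V\in\fG_{<0}$. The formula
\begin{equation}
Q_\tau=[\cL_i,V]
\label{mod}
\end{equation}
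defines an evolution equation for $Q\in\fb_{ij}$. On its solutions $\cL_i$ and $\cL_j$ satisfy the corresponding equations of $\cE_i$ and $\cE_j$, neither of which depends on $\lambda$. At $\lambda=0$ this is transformation {\rm(\ref{BT})}.}

\head{Proof.} The subalgebra $\fp_{ij}=\fp_i\cap\fp_j$ consists of the loops $\sum X_\gamma(z)E_\gamma$ in $\fG$ for which both $X_\gamma$ and $z^{\gamma(\omega+\omega')}X_\gamma$ are polynomials. In $\fp_i\cap g^{-1}\fp_jg$ the second condition is replaced by polynomiality of
$$
(z-\lambda)^{\gamma(\omega)}(z+\lambda)^{\gamma(\omega')}X_\gamma .
$$
The two exponents never have opposite signs, since $\omega$ and $\omega'$ are dominant. Therefore
\begin{equation}
\pi(\fp_{ij})=\fp_i\cap g^{-1}\fp_j\,g ,
\label{plambda}
\end{equation}
and in particular $\pi(\fp_{ij})$ is a subalgebra. Both $\pi$ and $g$ fix $\fl_{ij}$ pointwise, and $\pi-1$ strictly lowers the degree. It follows that
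\begin{equation}
\pi(\fp_{ij})+\fG_{<0}=\fG,\qquad
\pi(\fp_{ij})\cap\fG_{\le0}=\fb_{ij},\qquad
\pi(\fp_{ij})\cap\fG_{<0}=\fn_{ij}.
\label{split}
\end{equation}
This proves the assertion about $V$.

The roots $\gamma$ occurring in $\Lambda_i$ have $\gamma(\omega+\omega')=-1$, so $g_\gamma^{-1}=1+\lambda\gamma(\eta)$. Those occurring in $\Lambda_j$ have $\gamma(\omega+\omega')=1$, so $g_\gamma=1-\lambda\gamma(\eta)$. The rest of $\Lambda+Q$ lies in $\fl_{ij}$. Hence
$$
\cL_i=\p+\pi(\Lambda+Q),\qquad \cL_j=g\cL_ig^{-1}.
$$
Also $[\eta,\Lambda_i]\in\fn_i$ and $[\eta,\Lambda_j]\in\fn_j$, so the operators (\ref{pair}) have the form (\ref{L}) for $I=\{i\}$ and $I=\{j\}$.

The commutator $[\cL_i,V]$ lies in the subalgebra $\pi(\fp_{ij})$. It also equals $[\cL_i,V-R]\in\fG_{\le0}$. By (\ref{split}) it lies in $\fb_{ij}$, so (\ref{mod}) is well defined.

Finally, $V-R_{\ge0}\in\fp_i\cap\fG_{<0}=\fn_i$, so $\cL_i$ satisfies (\ref{flow}). The resolvent of $\cL_j$ is $\hat R=gRg^{-1}$, and $\p_\tau\cL_j=[\cL_j,gVg^{-1}]$. By (\ref{plambda}) we have $gVg^{-1}-\hat R_{\ge0}\in\fp_j\cap\fG_{<0}=\fn_j$. Thus $\cL_j$ satisfies (\ref{flow}) as well. \qed

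\section{Examples}\label{examples}

We write the pair (\ref{pair}) in terms of scalar operators. An upper star denotes the formal adjoint.

\head{Case $D^{(2)}_{\ell+1}$, $i=0$, $j=\ell$.} Here $\fl_{ij}=gl_\ell$. The algebra $\fg=so_{2\ell+2}$ acts on $(\xi,\theta,a,b)\in\CC^\ell\oplus\CC^\ell\oplus\CC\oplus\CC$ and preserves $2\xi\cdot\theta+a^2-b^2$. The linear problem for $\cL_i$ is
$$
\begin{array}{ll}
\xi_x=J\xi+ae,\qquad & \theta_x=-J^T\theta+(zb+\lambda a)e',\\[1mm]
b_x=z\,e'\cdot\xi, & a_x=-e\cdot\theta-\lambda\,e'\cdot\xi .
\end{array}
$$
The constant vectors $e,e'$ represent $\Lambda_j,\Lambda_i$, and the matrix $J$ contains the fields and the rest of $\Lambda$.

Define $D$ by $D^{-1}=e'\cdot(\p-J)^{-1}e$, and put $\psi=e'\cdot\xi$. Then $a=D\psi$ and $D^*(e\cdot\theta)=-(zb+\lambda a)$, whence $L\psi=-z^2\p^{-1}\psi$ with $L$ given below. Up to a power of $z$, the transformation $g$ is
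$$
(\xi,\theta,a,b)\to\big(\kappa\xi,\ \theta/\kappa,\ (za+\lambda b)/\kappa,\ (zb+\lambda a)/\kappa\big),\qquad \kappa^2=z^2-\lambda^2 .
$$
The same elimination shows that $\hat\psi=e\cdot\theta/\kappa$ satisfies $\hat L\hat\psi=-z^2\p^{-1}\hat\psi$. The result is
\begin{equation}
L=-D^*\p D+\lambda(D-D^*),\qquad \hat L=-D\p D^*+\lambda(D-D^*).
\label{Dcase}
\end{equation}
As a check, $\p L+\lambda^2$ and $\p\hat L+\lambda^2$ are the products of $\lambda-\p D^*$ and $\lambda+\p D$ in the two orders.

In the principal case $D$ is a differential operator of order $\ell$. Now omit from $\Sigma$ the vertex $1$, and let $\ell=k+1$. After gauge transformations, including one from the stabilizer of $\Lambda$ in $\exp\fG_0$, we may take
$$
D=D_+-\hat s\,\p^{-1}s,\qquad D_+=\p^k+u_1\p^{k-1}+\dots+u_k .
$$
Then $L=L_++s\p^{-1}r+r\p^{-1}s$ and $\hat L=\hat L_++\hat s\p^{-1}\hat r+\hat r\p^{-1}\hat s$. The operators $L_+,\hat L_+$ are skew-symmetric differential operators of order $2k+1$, and
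$$
r=D_+^*(\hat s_x)+\tfrac12s\hat s^2-\lambda\hat s,\qquad
\hat r=-D_+(s_x)+\tfrac12\hat ss^2-\lambda s .
$$
So (\ref{Dcase}) is a transformation with a parameter for a hierarchy with $k+2$ components, for any $k\geq1$.

For $k=1$ and $u=u_1$ we have $L_+=\p^3+m_x\p+\frac12m_{xx}$, and similarly for $\hat L_+$, with
$$
m_x=2u_x-u^2-2s\hat s+2\lambda,\qquad \hat m_x=-2u_x-u^2-2s\hat s+2\lambda .
$$
Put $s=e^n$ and $sr=\vphi$, and likewise with hats. Eliminating $u=(m-\hat m)/4$ gives
$$
\begin{array}{l}
m_x+\hat m_x=-\frac18(m-\hat m)^2-4e^{n+\hat n}+4\lambda,\\[2mm]
\vphi=\frac12e^{2n+2\hat n}+e^{n+\hat n}\big(\frac14(m-\hat m)\hat n_x-\hat n_{xx}-\hat n_x^2-\lambda\big),
\end{array}
$$
and a third relation obtained by exchanging the variables with and without hats. Up to the sign of $\lambda$ this is the last of the three transformations in \cite{Dem}, where it is given without derivation.

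\head{Cases $A^{(1)}_2$ and $C^{(1)}_2$, $\Sigma=\{i,j\}$.} With $D=\p+u-\hat s\p^{-1}s$, the pair (\ref{pair}) becomes, respectively,
$$
\begin{array}{ll}
L=(\p-u)D+\lambda,\qquad & \hat L=D(\p-u)+\lambda;\\[1mm]
L=-D^*D+\lambda, & \hat L=-DD^*+\lambda .
\end{array}
$$
In the first case $L=\p^2+3m_x-r\p^{-1}s$ with $r=\hat s_x-u\hat s$, and we put $\vphi=sr$. In the second case $L=\p^2+m_x+s\p^{-1}r-r\p^{-1}s$ with $r=\hat s_x-u\hat s-s\int\hat s^2dx$, and we put $\vphi=3(s_xr-sr_x)$. With $s=e^n$ these are the other two transformations of \cite{Dem}, up to a rescaling of $\lambda$.

\head{Case $A^{(2)}_{2\ell-1}$, $i=0$, $j=1$.} In the principal case $\fl_{ij}=gl_1\oplus sp_{2\ell-2}$. Its fields are a function $u$ and a self-adjoint differential operator $M$ of order $2\ell-2$. The linear problem for $\cL_i$ reduces to
$$
\psi_x+u\psi=\chi,\qquad \theta_x-u\theta=(z-\lambda)\chi,\qquad M\chi=\theta+(z+\lambda)\psi .
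$$
Put $\hat\psi=\theta/(z-\lambda)$ and apply $\p\mp u$ to the last equation. We get $L\psi=2z\psi_x$ and $\hat L\hat\psi=2z\hat\psi_x$, where
$$
L=(\p-u)M(\p+u)+2\lambda u,\qquad \hat L=(\p+u)M(\p-u)+2\lambda u .
$$

\section{Absence of other parameters}\label{rigidity}

From now on we are in the principal case, and $h=\sum a_k$. A lower star denotes linearization. Let $\cA$ be the ring of differential polynomials in $q=\phi_x\in\fh$, where $q^{(d)}$ has weight $d+1$.

We recall the canonical form \cite{DS}. Choose a graded complement $\fv_I$ to $[\Lambda,\fn_I]$ in $\fb_I$; its dimension is $\ell$. A unique gauge transformation, with differential polynomial coefficients, takes $Q\in\fb_I$ to an element $\mu_I(Q)\in\fv_I$. The flows (\ref{flow}) become evolution equations $w_\tau=K_I(w)$ for $w\in\fv_I$. The Miura map $w=\mu_I(q)$ embeds the differential polynomials in $w$ into $\cA$. We write $v$ for the variables of $\cE_{ij}$ and $\cB\subset\cA$ for the differential polynomials in $v$.

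A \emph{deformation} of (\ref{BT}) consists of substitutions $\mu_i^\eps(v)$, $\mu_j^\eps(v)$ and, for every flow, an equation $v_\tau=K^\eps_{ij}(v)$. These are formal series in $\eps$ with coefficients in $\cB$ which reduce to (\ref{BT}) at $\eps=0$. Both substitutions must map the deformed equations to the undeformed equations of $\cE_i$ and $\cE_j$. The corrections to each component of $\mu_i$ and $\mu_j$ must have lower weight than that component, as in (\ref{WE}). Two deformations are \emph{equivalent} if they differ by a change of variables $v\to v+\eps X_1+\eps^2X_2+\dots$ whose corrections are also of lower weight.

Theorem 1 provides such a deformation. Indeed, $\fn_{ij}$ commutes with $\eta$, $e_i$ and $e_j$, so the freedom in $V$ can be used to keep $Q=v$ in $\fv_{ij}$. The substitutions are
\begin{equation}
\mu_i(v+\lambda y_i),\qquad \mu_j(v+\lambda y_j),\qquad y_i=[\eta,e_i],\quad y_j=-[\eta,e_j].
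\label{std}
\end{equation}
Here $y_i$ and $y_j$ are nonzero root vectors for $\alpha_i-\delta$ and $\alpha_j-\delta$, and $\lambda$ has weight $h$.

\head{Theorem 2.} {\it Let $i\ne j$ be vertices of any affine Dynkin diagram.

{\rm(a)} If at least one of them is not special, every deformation of {\rm(\ref{BT})} is equivalent to the constant one.

{\rm(b)} If both are special, every deformation is equivalent to {\rm(\ref{std})} with $\lambda=\lambda(\eps)$ for some formal series without constant term. The parameter $\lambda$ in {\rm(\ref{std})} cannot be removed, even to first order.}

\medskip
The idea is that an infinitesimal deformation of a Miura map produces a conserved density containing an exponential of $\phi$. We shall see that the only such densities are the terms of the Toda potential.

\head{The modified flows.} We consider the flows with $m=\deg p\ge2$, and write $V=R_{\ge0}$. For $Q=q$ they are $\phi_\tau=V_0$, or $q_\tau=F=\p V_0$. The function $V_0$ is a variational derivative with respect to $q$ \cite{DS}; we identify $\fh$ with $\fh^*$ by the invariant form. Write $V_1=\sum V_1^ke_k$. The degree one part of $[\cL,R]=0$ reads
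\begin{equation}
(\p+\alpha_k(q))V_1^k=\alpha_k(V_0).
\label{screen}
\end{equation}
So each $e^{\alpha_k(\phi)}$ is a conserved density. Solving $[\cL,R]=0$ to first order in $q$ gives
$$
V_0=A_pq^{(m-1)}+\text{nonlinear terms},\qquad
A_p=(-1)^{m-1}(\ad\Lambda)^{-m}\ad p\,|_{\fh},
$$
where $\ad\Lambda$ is inverted on its image. By homogeneity,
$$
F_*=A_p\p^m+B_p(q)\p^{m-1}+\dots,
$$
with $B_p$ linear in $q$.

\emph{The operators $A_p$ are diagonal in a common basis, their joint eigenvalues are distinct, and one of them is invertible.} To see this, use the principal realization $\fG_d=\zeta^d\fg_{(d)}$. Here $\fg_{(d)}$ are the eigenspaces of a Coxeter automorphism $C$ of some order $N$, and $\fh=\fg_{(0)}$. We have $\Lambda=\zeta\bar\Lambda$ with $\bar\Lambda$ regular semisimple (\cite{Kac}, Chapter 14). Its centralizer $\mathfrak a$ is a Cartan subalgebra with $\mathfrak a\cap\fh=0$, and $\fz_d=\zeta^d(\mathfrak a\cap\fg_{(d)})$.

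The automorphism $C$ permutes the roots $\beta$ of $\mathfrak a$ and multiplies $\beta(\bar\Lambda)\ne0$ by a primitive $N$-th root of unity. So all orbits have length $N$, and the vectors $\sum_{d=1}^NC^dE_\beta$, one for each orbit, form a basis of $\fh$. For $p=\zeta^m\bar p$ the eigenvalue of $A_p$ on such a vector is $(-1)^{m-1}\beta(\bar p)/\beta(\bar\Lambda)^m$. For $p=\zeta^N\Lambda$ it equals $\pm\beta(\bar\Lambda)^{-N}\ne0$. If two orbits have the same eigenvalues for all $p$, they therefore contain roots with $\beta(\bar\Lambda)=\beta'(\bar\Lambda)$. Then $\beta(\bar p)=\beta'(\bar p)$ for all $p$, so $\beta=\beta'$.

We also need one gauge transformation. If $\rho_x+\rho^2=\alpha_k(q)\rho$, then conjugation by $\exp(\rho f_k)$ takes $\p+\Lambda+q$ to $\p+\Lambda+\tilde q$. Taking the degree zero part of the conjugated resolvent, we find
\begin{equation}
\tilde q=q-\rho h_k,\qquad V_0[\tilde q]=V_0[q]-\rho V_1^k[q]\,h_k .
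\label{refl}
\end{equation}
In particular, $q=0$ and $\rho=1/x$ give the solution $-h_k/x$, which is stationary for all our flows.

\head{Lemma 1.} {\it Let $\gamma\in\fh^*$ be a nonzero integer combination of roots, and let $P\in\cA$. Suppose that for every flow
$$
(\p_\tau+\gamma(V_0))P\in(\p+\gamma(q))\cA .
$$
Then $P\in c+(\p+\gamma(q))\cA$ for a constant $c$. Moreover $c=0$ unless $\gamma=\alpha_k$ on $\fh$ for some $k$.}

\head{Proof.} The hypothesis says that $Pe^{\gamma(\phi)}$ is a conserved density. Its variational derivative with respect to $\phi$ has the form
\begin{equation}
\Gamma=e^{\gamma(\phi)}X,\qquad X=\gamma P-(\p+\gamma(q))Y,\qquad Y\in\cA\otimes\fh .
\label{euler}
\end{equation}
Since $V_{0*}$ is self-adjoint, $\Gamma_\tau=F_*\Gamma$. We now argue as in the symmetry approach \cite{MSS}. Linearize this equation with respect to $\phi$, and put $Z=\Gamma_*\p^{-1}$. Then
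$$
Z_\tau+ZF_*-F_*Z=F_*',
$$
where $F'_*$ is the derivative of the coefficients of $F_*$ along the variation $\Gamma$ of $q$. Thus $F'_*=B_p(\Gamma)\p^{m-1}+\dots$.

Let $X$ have order at most $d\ge0$ in $q$. Then $Z=Z_0\p^d+Z_1\p^{d-1}+\dots$ with $Z_0=e^{\gamma(\phi)}\p X/\p q^{(d)}$. The coefficients of $\p^{m+d}$ and $\p^{m+d-1}$ give
\begin{equation}
[Z_0,A_p]=0,\qquad
[Z_1,A_p]+[Z_0,B_p(q)]-mA_p\,\p Z_0=
\begin{cases}B_p(\Gamma),&d=0,\\ 0,&d>0.\end{cases}
\label{formal}
\end{equation}
First apply this to the densities $e^{\alpha_k(\phi)}$, for which $d=0$, $Z_0=0$ and $X=\alpha_k$. It shows that $B_p(\alpha_k)$ has zero diagonal in the eigenbasis of the $A_p$. The $\alpha_k$ span $\fh$, so every value of $B_p$ has zero diagonal.

In the general case the first equation of (\ref{formal}) shows that $Z_0$ is diagonal. The diagonal of the second equation, with $A_p$ invertible, gives $\p Z_0=0$. Since $\p+\gamma(q)$ is injective on $\cA$, we get $Z_0=0$. Descending in $d$, we conclude that $X$ is constant. Pairing (\ref{euler}) with a vector on which $\gamma$ equals $1$ proves the first assertion.

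Suppose $c\ne0$. Then $e^{\gamma(\phi)}$ is itself conserved, that is,
\begin{equation}
\gamma(V_0)\in(\p+\gamma(q))\cA .
\label{exact}
\end{equation}
The $h_k$ span $\fh$ and satisfy a linear relation with positive coefficients. So for some $k$ the integer $n=\gamma(h_k)$ is positive. Choose a flow with $A_p$ invertible. Take $u\in\fh$, $d=m+n-2$, and, working modulo $\eps^2$, put
$$
q=\eps ux^d,\qquad \phi=\int_0^xq\,dx,\qquad \chi=\int_0^xe^{\alpha_k(\phi)}dx,\qquad \rho=\chi_x/\chi .
$$
Then $\rho$ satisfies the Riccati equation above. By (\ref{screen}),
$$
V_0[q]=\eps\frac{d!}{(n-1)!}\,x^{n-1}A_pu,\qquad
V_1^k[q]=\eps\frac{d!}{n!}\,x^n\alpha_k(A_pu).
$$
The Laurent series $E=e^{\gamma(\phi)}\chi^{-n}=x^{-n}+O(\eps)$ satisfies $E_x=\gamma(\tilde q)E$. By (\ref{exact}), $\gamma(V_0[\tilde q])E$ is the derivative of a Laurent series and has no residue. But (\ref{refl}) gives
$$
\gamma(V_0[\tilde q])E=\eps\frac{d!}{(n-1)!}\,\frac{(\gamma-\alpha_k)(A_pu)}{x}.
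$$
Since $u$ is arbitrary, $\gamma=\alpha_k$. \qed

\head{The linearized hierarchies.} Put $\nabla=\ad(\p+\Lambda+q)$. The variations of the variables of $\cE_I$, with coefficients in $\cA$, form the space
$$
T_I=(\cA\otimes\fb_I)/\nabla(\cA\otimes\fn_I).
$$
The operator $\mu_{I*}$ identifies it with $\cA\otimes\fv_I$. To a variation $P\otimes y$ with $y\in\fG_d$ we assign the weight $\operatorname{wt}P+d-1$. Corrections of lower weight are then exactly the variations of negative weight.

The linearized equation is $\Delta\nu=0$, where $\Delta=\p_\tau-K_{I*}$. By (\ref{flow}), $\Delta$ acts on representatives as
\begin{equation}
\Delta y=y_\tau+[V,y]-\nabla(V_*y),\qquad V_*y\in\cA\otimes\fG_{\ge0}.
\label{Delta}
\end{equation}
It is homogeneous with respect to the weight.

Let $I'\subset I$, and let $W=\fp_{I'}/\fp_I$. The space $W$ is spanned by root vectors for negative real roots $-\beta$. The lowest degree components of $\nabla n$, for $n\in\cA\otimes W$, are $(\p-\beta(q))n^\beta$, where $n^\beta$ are the lowest degree components of $n$. Comparison of the terms of highest polynomial degree shows that $\p-\beta(q)$ is injective and that its image contains no nonzero constant. Hence $\nabla$ is injective on $\cA\otimes W$, and
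\begin{equation}
T_I\subset T_{I'},\qquad T_{I'}/T_I=(\cA\otimes W)/\nabla(\cA\otimes W).
\label{quot}
\end{equation}
Moreover, a nonzero constant root vector of $W$ has nonzero class in this quotient. The inclusion in (\ref{quot}) commutes with $\Delta$. By (\ref{Delta}), $\Delta$ acts on the quotient as $\p_\tau+\ad V$.

\head{Lemma 2.} {\it Let $i\in I$. Let $\nu\in T_i$ be homogeneous, with $\Delta\nu\in T_I$ for every flow. Then either $\nu\in T_I$, or the vertex $i$ is special, $\nu$ has weight $-h$, and $\nu-y\in T_I$ for a constant root vector $y$ of the root $\alpha_i-\delta$.}

\head{Proof.} Represent $\nu$ by a homogeneous $y\in\cA\otimes W$, where $W=\fp_i/\fp_I$. For every flow we have $y_\tau+[V,y]=\nabla n$ with some $n\in\cA\otimes W$. Let $d$ be the lowest degree present in $y$. Then $n$ has no components of degree below $d$, and each component of $y$ of degree $d$ satisfies
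$$
(\p_\tau-\beta(V_0))y^\beta=(\p-\beta(q))n^\beta .
$$
Apply Lemma 1 with $\gamma=-\beta$. Subtracting from $y$ an element of the image of $\nabla$, which affects only the degrees $d$ and $d+1$, we make these components constant. If they all vanish, we pass to degree $d+1$. If this continues to the end, then $\nu\in T_I$.

Otherwise some constant $y^\beta$ is nonzero, and $-\beta=\alpha_k$ on $\fh$. So $\beta+\alpha_k$ is a positive integer multiple of $\delta$. The positive root $\beta$ belongs to $\fl_i$ and does not contain $\alpha_i$. This forces $k=i$, $a_i=1$ and $\beta=\delta-\alpha_i$. Thus $i$ is special, and this is the only nonzero component of degree $d=1-h$. The weight of $\nu$ is $-h$. The components of higher degree would have coefficients of negative weight, so they vanish. \qed

\head{Lemma 3.} {\it If $\nu\in T_i$ is homogeneous of negative weight and $\Delta\nu=0$ for every flow, then $\nu=0$.}

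\head{Proof.} Apply Lemma 2 with $I$ the set of all vertices, so that $T_I=\cA\otimes\fh$. The only elements of negative weight in $\cA\otimes\fh$ are the constants, of weight $-1$, whereas $h\ge2$. So $\nu$ is represented by a constant $y$, which either lies in $\fh$ or is a root vector for $\alpha_i-\delta$. Suppose $y\ne0$.

\emph{First let $[f_k,y]\ne0$ for some $k\ne i$.} We have $[f_k,[f_k,y]]=0$. This is clear for $y\in\fh$. Otherwise it holds because $(\delta-\alpha_i+2\alpha_k)(h_k)\ge4$, which is impossible for a root of $\fl_i$.

Evaluate $\Delta\nu=0$ on the stationary solution $q=-h_k/x$. This solution is gauge equivalent to $0$ by $\exp(f_k/x)\in\exp\fn_i$. Therefore
\begin{equation}
K_{i*}[0]\;\mu_{i*}[0]\big(y-[f_k,y]/x\big)=0 .
\label{pole}
\end{equation}
Both operators have constant coefficients. Pass to polar parts, that is, to $\Pi=\CC[x^{\pm1}]/\CC[x]$. This is a free $\CC[\p]$-module generated by $1/x$. The kernel of $\mu_{i*}[0]$ on $\Pi\otimes\fb_i$ is $(\p+\ad\Lambda)(\Pi\otimes\fn_i)$.

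The lowest degree component of a nonzero element of this kernel has negative degree and is a derivative. So the kernel contains neither $[f_k,y]/x$ nor a nonzero element of $\Pi\otimes\fh$. The latter fact means that the $\ell\times\ell$ matrix $M=\mu_{i*}[0]|_\fh$ over $\CC[\p]$ has nonzero determinant. Since
$$
K_{i*}[0]\,M=MA_p\p^m ,
$$
the operator $K_{i*}[0]$ is injective on polar parts whenever $A_p$ is invertible. This contradicts (\ref{pole}).

\emph{Now let $[f_k,y]=0$ for all $k\ne i$.} Then $y\notin\fh$, and $\delta-\alpha_i$ is the highest root of $\fl_i$. Hence $\fG$ is the untwisted loop algebra over $\fl_i$, and after rescaling $y$ we have $e_i=zy$. The vector $y$ is gauge invariant and lies in $\fv_i$, so $\nu$ is a constant shift of $w$. We show that this shift, the Galilean one, does not commute with all the flows.

The change $Q\to Q+\eps y$ has the same effect on $\cL$ as $z\to z+\eps$. The element $\Lambda(z+\eps)$ is conjugate under $\exp\fG_{<0}$ to $(1+\eps/z)^{1/h}\Lambda(z)$. So the resolvent $R$ for $p=\Lambda$ satisfies $R_*y=R_z-R/(hz)$, whence
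$$
(zR)_*y=(zR)_z-(1+1/h)R .
$$
Up to a gauge term, the flow for $p=z\Lambda$ is $Q_\tau=[\cL,(zR)_+]$, where the plus denotes the polynomial part in $z$. Its right-hand side does not depend on $z$. Its derivative along $y$ is therefore $-(1+1/h)[\cL,R_+]$. The flow for $p=\Lambda$ is $w_\tau=w_x$. Thus $\Delta\nu=(1+1/h)w_x\ne0$, a contradiction. \qed

\head{Proof of Theorem 2.} Consider first a deformation modulo $\eps^2$, with corrections $\nu_i,\nu_j$ to the substitutions and corrections $G$ to the flows. Its defining equations are
\begin{equation}
\Delta\nu_i=-G\ \text{ in }T_i,\qquad \Delta\nu_j=-G\ \text{ in }T_j,\qquad G\in T_{ij}.
\label{first}
\end{equation}
They are linear, so we may assume that the corrections are homogeneous. An infinitesimal change of variables $X$ gives the solution $\nu_i=\nu_j=X\in T_{ij}$, $G=-\Delta X$.

If one of the vertices is not special, call it $j$. Then $\nu_j\in T_{ij}$ by Lemma 2. If both are special, Lemma 2 gives $\nu_j-cy_j\in T_{ij}$ for some constant $c$. In that case we subtract $c$ times the solution of (\ref{first}) given by (\ref{std}). So in both cases we may assume $\nu_j=X\in T_{ij}$. Then $G=-\Delta X$, because $T_{ij}$ embeds in $T_j$. It follows that $\Delta(\nu_i-X)=0$ for every flow, and Lemma 3 gives $\nu_i=X$.

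We must check that $X\in\cA\otimes\fv_{ij}$ has coefficients in $\cB$, so that it is a change of the variables $v$. Work in the gauge $Q=v$, where $\nabla$ has coefficients in $\cB$, and put $\cM=\cA/\cB$. Since $\mu_{j*}X$ has coefficients in $\cB$, the class of $X$ in $\cM\otimes\fv_{ij}$ equals $\nabla n$ for some $n\in\cM\otimes\fn_j$. In particular, $\nabla n=0$ in $\cM\otimes(\fp_j/\fp_{ij})$.

The centre of $\fl_{ij}$ is spanned by one element $H\in\fh$, which acts invertibly on $\fp_j/\fp_{ij}$. We may choose $\fv_{ij}$ to contain $H$. Then $q=uH+q'$ and $v=uH+v'$, where $v'$ depends only on $q'\in\fh\cap[\fl_{ij},\fl_{ij}]$. Hence $\cM$ is a free module over $\CC[u,u_x,\dots]$, graded by the degree in these variables. The terms of highest degree in $\nabla n=0$ give $u[H,n_{\rm top}]=0$. So the image of $n$ in $\cM\otimes(\fp_j/\fp_{ij})$ is zero, that is, $n\in\cM\otimes\fn_{ij}$. The uniqueness of the canonical form now shows that the class of $X$ is zero, as required.

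For the higher orders we use induction. Suppose that a deformation agrees modulo $\eps^d$ with the constant one in case (a), or with (\ref{std}) for some $\lambda(\eps)$ in case (b). The difference of the coefficients of $\eps^d$ solves (\ref{first}). By what we have proved, it is removed by a change $v\to v-\eps^dX$, together with $\lambda\to\lambda+c\eps^d$ in case (b). These corrections converge as formal series.

Finally, $y_j$ has nonzero class in $T_j/T_{ij}$ by the remark after (\ref{quot}). So no change of variables removes $\lambda$ from (\ref{std}). \qed

For $A^{(2)}_2$ the space $\fh$ is one-dimensional and the fifth order flow has $A_p\ne0$. The second case of Lemma 3 does not occur, so the proof uses only this flow. Thus transformation (\ref{FG}) is rigid already for the fifth order Kaup--Kupershmidt and Sawada--Kotera equations, without their hierarchies. This proves the assertion of \cite{Dem} in the class of deformations considered.

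\section{Concluding remarks}

The division into sinh-Gordon like and Tzitzeica like systems in \cite{Dem} is governed by the Dynkin diagram: a parameter exists exactly when both discarded exponentials belong to special vertices. In particular, the method never yields a parameter for $A^{(2)}_{2\ell}$, $G^{(1)}_2$, $F^{(1)}_4$, $E^{(1)}_8$, $E^{(2)}_6$ or $D^{(3)}_4$. This does not exclude transformations with a parameter which are not deformations of (\ref{BT}). We have not proved Theorem 2 for non-abelian Toda systems, or for deformations which are non-polynomial or depend explicitly on $x$ and $\tau$.

Lemma 2 also shows that a single Miura map $\cE_I\to\cE_i$ has at most one first order polynomial deformation, up to scale and changes of variables. This is in the spirit of the finiteness conjecture for Gardner deformations in \cite{Kis}.

Two ideas used above come from elsewhere. The treatment of the exponentials $e^{\alpha_k(\phi)}$ as a first cohomology class follows the viewpoint of Feigin and Frenkel \cite{FF}. The form of $g$ in the twisted case was suggested by the theory of local models, where the even unitary and orthogonal cases of exotic good reduction \cite{HPR,HR} correspond to our two twisted series. No result of these three papers is needed in the proofs.

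\end{document}
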